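# Nonlocal general vector nonlinear Schrödinger equations: Coercive conservation laws and sharp Sobolev bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the local ($\epsilon_x=1$) and nonlocal ($\epsilon_x=-1$) general vector nonlinear Schrödinger model $\mathcal G^{(nm)}_{\epsilon_x}$ for all $n,m$ and every Hermitian coupling matrix $M$. Its standard conservation laws are indefinite when $M$ is indefinite or $\epsilon_x=-1$. We construct a second family, at every regularity $s>0$, which is coercive whenever the self-induced kernel is self-adjoint. This covers all local solutions, and the nonlocal solutions whose even and odd parts are $M$-orthogonal. On the circle these solutions satisfy $\|Q(t)\|_{H^s}\le C\min\{1+|t|,\,1/\mu\}$, where $\mu>0$ is a constant of motion, so every such orbit is bounded. For indefinite $M$ both terms are optimal: although the model is integrable, arbitrarily small data can grow linearly for arbitrarily long times. On the line this growth is shown to be impossible.

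*Keywords:* Nonlocal general VNLS equations; mixed Manakov system; Lax pair; conservation laws; growth of Sobolev norms.

## I. Introduction

Vector and matrix nonlinear Schrödinger (NLS) equations describe multicomponent waves in optics and in Bose–Einstein condensates [1]. After the discovery of the nonlocal NLS equation [2], Yan [3] introduced the $\mathcal G^{(nm)}_{\epsilon_x}$ model with a general Hermitian coupling matrix $M$. He gave its Lax pair and, for $m=1$, infinitely many conservation laws. The local hierarchy for general $m$ [4], inverse scattering for nonlocal multicomponent reductions [5], and nonlocal Yangian charges [6] are also known.

For the scalar local equation, conservation laws bound Sobolev norms uniformly in time, even at fractional and negative regularity [7,8]. This mechanism fails for the mixed and nonlocal members of the family. The energy of order $k$ has quadratic part $\pm\int\operatorname{tr}\,\partial_x^k[Q^\dagger(\epsilon_xx)]M\,\partial_x^kQ\,dx$, which is indefinite if $M$ is indefinite or $\epsilon_x=-1$. The simplest example is the mixed Manakov system, with potential $|q_1|^2-|q_2|^2$ [9], which also appears in Masaki's recent classification [10]. To our knowledge, no time-independent bound above $L^2$ has been proved for its general solutions.

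In this letter we obtain the following results for all $n$ and $m$.

- (i) The periodic model has conserved energies at every regularity $s>0$. They are coercive for the self-induced kernel, whatever the signature of $M$, when this kernel is self-adjoint (Theorem 1).
- (ii) In that case Sobolev norms grow at most linearly and remain bounded (Theorem 2).
- (iii) For indefinite $M$, the rate and the saturation level in (ii) are both attained (Theorem 3).
- (iv) On the line, all Sobolev norms are controlled by the data and the non-Hermitian part of the potential (Theorem 4).

Several tools are borrowed. Our Lax operator is that of the constrained KP hierarchy [11]. We use perturbation determinants as in [8], and we expand spectral invariants in a parameter as Manakov did for the rigid body [12]. Measuring regularity by powers of a Lax operator follows [13]. The solutions in (iii) use a resonant exchange between components of unequal size, related to the beating effect of [14].

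## II. The model: reductions and Lax pair

*Nonlinear model.*—We consider

$$
iQ_t=-Q_{xx}+2Q(x,t)\,Q^\dagger(\epsilon_xx,t)\,M\,Q(x,t),\qquad \epsilon_x=\pm1, \tag{1}
$$

where $Q$ is an $n\times m$ matrix and $M=M^\dagger$. The variable $x$ lies in $\mathbb R$ or in $\mathbb T=\mathbb R/2\pi\mathbb Z$. On $\mathbb T$ all integrals use the measure $dx/2\pi$. Matrices carry the Frobenius norm, except that $\|M\|$ is the operator norm. We write $\|\cdot\|$ for the $L^2$ norm of a function, $D=-i\partial_x$, and $\langle\lambda\rangle=(1+\lambda^2)^{1/2}$.

Solutions are smooth, with values in $H^\infty$. By the contraction principle they exist locally, are unique, and continue as long as their $H^1$ norm stays bounded.

Set

$$
\Phi=Q^T,\qquad \Psi(x)=M^T\,\overline{Q(\epsilon_xx)},\qquad V=\Phi\Psi,\qquad H=D^2+2V .
$$

Then (1) gives

$$
i\Phi_t=H\Phi,\qquad -i\Psi_t=-\Psi_{xx}+2\Psi V. \tag{2}
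$$

Let $U(t)$ be the propagator of $if_t=Hf$ on $\mathbb C^m$-valued functions. For every solution $f$ of this linear equation,

$$
(\Psi f)_t=i(\Psi f_x-\Psi_xf)_x. \tag{3}
$$

The *self-induced kernel* is $\gamma(x,y)=\Phi(x)\Psi(y)$, regarded as an integral operator of rank at most $n$. By (2) and (3), $\gamma(t)=U(t)\gamma(0)U(t)^{-1}$. Its nonzero eigenvalues are those of the conserved $n\times n$ matrix

$$
J=\int Q(x)\,Q^\dagger(\epsilon_xx)\,M\,dx .
$$

We define

$$
\mu=\min\big(\{1\}\cup\{|\lambda|:\ \lambda\neq0\text{ is an eigenvalue of }J\}\big)>0 .
$$

*Reductions.*—Let $Q_e$ and $Q_o$ be the even and odd parts of $Q$. We call $Q$ *unbroken* if either $\epsilon_x=1$, or $\epsilon_x=-1$ and

$$
Q_e^\dagger(y)\,M\,Q_o(x)=0\qquad\text{for all }x,y. \tag{4}
$$

These are exactly the cases in which $\gamma$ is self-adjoint. Condition (4) holds, for example, if $Q$ is even, or if $M$ is diagonal and each row of $Q$ is even or odd, as in [3].

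Condition (4) is preserved by the flow. To see this, start at a time when it holds and evolve the pair $(Q_e,Q_o)$ by the local model with coupling matrix $M\oplus(-M)$. The parities persist. The potential multiplies from the right, so the columns of $Q_e$ and $Q_o$ stay in two fixed $M$-orthogonal subspaces. Hence $Q_e+Q_o$ solves the nonlocal model. By uniqueness, the set of times at which (4) holds is open, and it is clearly closed. Note that $M\oplus(-M)$ is indefinite even for $M=\pm I$.

For unbroken solutions $V$ is Hermitian and $U(t)$ is unitary. Thus $\|Q\|$ and the Hilbert–Schmidt norm of $\gamma$ are conserved.

*Lax pair.*—Put $\mathcal E=i\partial_t-H$. Suppose that $\mathcal Ef=0$ and that $h$ satisfies

$$
h_x=\Psi f,\qquad h_t=i(\Psi f_x-\Psi_xf). \tag{5}
$$

Then $\mathcal Ef_x=2V_xf$ and

$$
\mathcal E(\Phi h)=\Phi(ih_t+h_{xx})+2\Phi_xh_x=2V_xf .
$$

Therefore

$$
\mathcal E(f_x-\Phi h)=0. \tag{6}
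$$

On $\mathbb T$ the function $\Psi f$ need not have a periodic primitive. We therefore take $f=e^{i\theta x}\tilde f$, with $\tilde f$ periodic and $0<\theta<1$. Then $\Psi f$ has a unique primitive $h$ with the same Floquet multiplier. By (3), the two sides of the second equation in (5) differ by a function independent of $x$. This function has a nontrivial Floquet multiplier, so it vanishes. Thus (6) becomes

$$
i\,\partial_tL_\theta=[H+2\theta D,\,L_\theta],\qquad L_\theta=D+K_\theta,\qquad K_\theta=\Phi\,(D+\theta)^{-1}\Psi . \tag{7}
$$

In particular, $L_\theta(t)$ is similar to $L_\theta(0)$.

Let $\hat X(k,l)$ denote the $m\times m$ Fourier blocks of an operator $X$. Then

$$
K_\theta=\frac{\gamma}{\theta}+N_\theta,\qquad \hat N_\theta(k,l)=\sum_{j\ne0}\frac{\hat\gamma(k-j,l-j)}{j+\theta}, \tag{8}
$$

and $N_\theta$ is analytic for $|\theta|<1$. Put $N=N_0$ and $L=D+N$. The constant term of the Laurent expansion of (7) is

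$$
i\,\partial_tL=[H,L]+2[D,\gamma]. \tag{9}
$$

Formula (8) is a convolution along each diagonal $k-l=\text{const}$. Its symbol $\sum_{j\neq0}e^{ijx}/(j+\theta)$ is a sawtooth function plus an absolutely convergent series, and is bounded uniformly for $|\theta|\le3/4$. Hence, for every weight $w$,

$$
\|w(k-l)\hat N_\theta(k,l)\|_{\ell^2}\le C\,\|w(k-l)\hat\gamma(k,l)\|_{\ell^2},\qquad |\theta|\le 3/4. \tag{10}
$$

## III. Coercive conservation laws

In Sections III–V we work on $\mathbb T$. For $\kappa\ge1$ define

$$
\|\gamma\|_{s,\kappa}^2=\sum_{k,l}(\kappa^2+k^2+l^2)^s\,|\hat\gamma(k,l)|^2,\qquad \|\gamma\|_s=\|\gamma\|_{s,1}.
$$

Thus $\|\gamma\|_0$ is the Hilbert–Schmidt norm. For $p\ge2$ and $\mathbf k=(k_1,\dots,k_p)\in\mathbb Z^p$, let

$$
w_p(\mathbf k)=\frac1{2\pi i}\oint_{|\theta|=1/2}\operatorname{tr}\big[\hat K_\theta(k_1,k_2)\hat K_\theta(k_2,k_3)\cdots\hat K_\theta(k_p,k_1)\big]\,\theta\,d\theta .
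$$

Let $\varphi(z)=z(4\kappa^2+z^2)^s$, and denote its divided differences by $\varphi[k_1,\dots,k_p]$. The new energies are

$$
E_{s,\kappa}=\sum_{p\ge2}\frac1p\sum_{\mathbf k\in\mathbb Z^p}\varphi[k_1,\dots,k_p]\,w_p(\mathbf k). \tag{11}
$$

**Theorem 1.** *Let $s>0$ and $\epsilon_x=\pm1$. There is a constant $C_s$, depending only on $s$, with the following properties.*

*(i) The series (11) converges absolutely when $\kappa\ge C_s\|\gamma\|_0$. It takes the same value at any two times at which this condition holds. For integer $s$, the sum over $p$ is finite and $E_{s,\kappa}$ is conserved without restriction.*

*(ii) If the solution is unbroken and $\kappa\ge C_s\|\gamma\|_0$, then*

$$
C_s^{-1}\|\gamma\|_{s,\kappa}^2\le\operatorname{Re}E_{s,\kappa}\le C_s\|\gamma\|_{s,\kappa}^2 .
$$

*Consequently, for all $t$ in the interval of existence,*

$$
\|\gamma(t)\|_s\le C\big(\|\gamma(0)\|_s+\|\gamma(0)\|_0^{\,s+1}\big),\qquad C=C(s). \tag{12}
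$$

*The basic estimate.*—Write $k_*=\max_i|k_i|$. We claim that

$$
\sum_{\mathbf k}(\kappa+k_*)^{2s}\,|w_p(\mathbf k)|\le C^p\,\|\gamma\|_{s,\kappa}^2\,\|\gamma\|_0^{\,p-2},\qquad C=C(s). \tag{13}
$$

Insert (8) into $w_p$ and expand into $2^p$ terms. A term with fewer than two factors $\gamma/\theta$ has at most a simple pole at $\theta=0$, so its integral against $\theta\,d\theta$ vanishes.

In each remaining term, mark two factors $\gamma/\theta$. Regard the $p$ factors as the edges of a cycle with vertices $k_1,\dots,k_p$, and set $k_{p+1}=k_1$. Give edge $i$ the weight

$$
\omega_i=\begin{cases}\kappa+|k_i|+|k_{i+1}|&\text{if it is marked},\\ \kappa+|k_i-k_{i+1}|&\text{otherwise}.\end{cases}
$$

Start at a vertex where $|k_i|=k_*$ and walk in each direction, up to and including the first marked edge. This produces two disjoint sets of edges. By the triangle inequality, the weights in each set sum to at least $\kappa+k_*$. Each set therefore contains an edge of weight at least $(\kappa+k_*)/p$, and

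$$
(\kappa+k_*)^{2s}\le p^{2s}\sum_{i<j}\omega_i^s\,\omega_j^s .
$$

By (10), every factor has $\ell^2$ norm at most $C\|\gamma\|_0$. After multiplication by $\omega_i^s$, its $\ell^2$ norm is at most $C\|\gamma\|_{s,\kappa}$. For nonnegative matrices $y_i$ and $p\ge2$ we have $\operatorname{tr}(y_1\cdots y_p)\le\prod_i\|y_i\|_{\ell^2}$. This proves (13).

*Coercivity.*—The function $\varphi$ is analytic for $|\operatorname{Im}z|<2\kappa$, and

$$
\varphi'(z)=(4\kappa^2+z^2)^{s-1}\big(4\kappa^2+(2s+1)z^2\big).
$$

For $|\operatorname{Im}z|\le\kappa$ this gives $|\varphi'(z)|\le C(\kappa+|z|)^{2s}$. The integral formula for divided differences and Cauchy's estimate yield

$$
|\varphi[k_1,\dots,k_p]|\le\frac{\sup_{|x|\le k_*}|\varphi^{(p-1)}(x)|}{(p-1)!}\le C\kappa^{2-p}(\kappa+k_*)^{2s}.
$$

Together with (13), this proves absolute convergence for $\kappa\ge C_s\|\gamma\|_0$. Since $w_2(k,l)=\operatorname{tr}\hat\gamma(k,l)\hat\gamma(l,k)$, it also gives

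$$
\Big|E_{s,\kappa}-\frac12\sum_{k,l}\varphi[k,l]\operatorname{tr}\hat\gamma(k,l)\hat\gamma(l,k)\Big|\le C\,\frac{\|\gamma\|_0}{\kappa}\,\|\gamma\|_{s,\kappa}^2. \tag{14}
$$

On the real axis $\varphi'(x)$ is comparable to $(\kappa^2+x^2)^s$. Its average $\varphi[k,l]$ is therefore comparable to $(\kappa^2+k^2+l^2)^s$. If $\gamma$ is self-adjoint, the trace in (14) equals $|\hat\gamma(k,l)|^2$. Enlarging $C_s$, we obtain the two-sided bound in (ii).

*Conservation.*—Take $1/4<|\theta|<3/4$ and $|\operatorname{Im}z|\ge\kappa$. At the two times being compared, $\|K_\theta\|_{HS}\le\kappa/2$ if $C_s$ is large enough. Both $K_\theta$ and $(z-D)^{-1}$ are Hilbert–Schmidt, so we may define

$$
\mathcal D(z,\theta)=-\log\det\big(1-(z-D)^{-1}K_\theta\big)=\sum_{p\ge1}\frac1p\operatorname{tr}\big((z-D)^{-1}K_\theta\big)^p .
$$

Differentiating twice gives

$$
\partial_z^2\mathcal D=\operatorname{tr}(z-L_\theta)^{-2}-\operatorname{tr}(z-D)^{-2}.
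$$

For $\theta\in(1/4,3/4)$, this is conserved by (7). Since $\mathcal D\to0$ as $|\operatorname{Im}z|\to\infty$, the function $\mathcal D$ itself is conserved. By analyticity, the same holds for all $\theta$ in the annulus.

Integrate against $\theta\,d\theta/2\pi i$ over $|\theta|=1/2$. The term $p=1$ drops out, and we find that

$$
\sum_{p\ge2}\frac1p\sum_{\mathbf k}\frac{w_p(\mathbf k)}{(z-k_1)\cdots(z-k_p)}
$$

is conserved. Multiply by $\varphi_\eta(z)=\varphi(z)e^{-\eta z^2}$, with $0<\eta\le\kappa^{-2}$, and integrate around the boundary of the strip $|\operatorname{Im}z|<\kappa$. This shows that (11), with $\varphi_\eta$ in place of $\varphi$, is conserved.

Cauchy's estimate gives $|\varphi_\eta[k_1,\dots,k_p]|\le C\kappa^{1-p}(\kappa+k_*)^{2s+1}$, uniformly in $\eta$. The solution is smooth, so (13) with $s+\frac12$ in place of $s$ justifies the limit $\eta\to0$. Hence $E_{s,\kappa}$ is conserved.

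For integer $s$, the terms with $p>2s+2$ vanish and $E_{s,\kappa}$ is a polynomial in $\kappa$. It is conserved for all large $\kappa$, and hence for every $\kappa$. Finally, (12) follows by taking $\kappa=1+C_s\|\gamma\|_0$. ∎

For example, the coefficient of $\kappa^0$ in $E_{1,\kappa}$ is

$$
\operatorname{tr}(\gamma^2L^2)+\tfrac12\operatorname{tr}(\gamma L\gamma L)-\operatorname{tr}(\gamma^3\,\Phi D^{-2}\Psi),
$$

where $D^{-2}$ is taken to vanish on constants. Its leading part is quadratic in $\gamma$, whereas that of the usual energy is linear in $\gamma$. This is why the signature of $M$ no longer matters.

## IV. Sobolev bounds on the circle

The kernel $\gamma$ can be small while $Q$ is not, so (12) does not by itself bound $Q$. We now determine what it implies.

**Theorem 2.** *Let $s>0$ and $\varrho>0$. Every unbroken solution on $\mathbb T$ is global. If $\|Q(0)\|_{H^s}\le\varrho$, then*

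$$
\|Q(t)\|_{H^s}\le C\min\Big\{1+|t|,\ \frac1\mu\Big\}\qquad(t\in\mathbb R), \tag{15}
$$

*where $C$ depends only on $s$, $\varrho$, $n$ and $\|M\|$.*

All constants in this section have the same dependence. By (12), $\|\gamma(t)\|_s\le C$. Since $\langle k\rangle^\sigma\langle l\rangle^{-\sigma}\le C\langle k-l\rangle^\sigma$, estimate (10) gives

$$
\|N(t)\|_{H^\sigma\to H^\sigma}\le C,\qquad 0\le\sigma\le s. \tag{16}
$$

*Linear bound.*—The operator $L=D+N$ is self-adjoint on $H^1$ and has compact resolvent. Let $F(\lambda)=\langle\lambda\rangle^s$. By (16) and induction, $\|L^jf\|+\|f\|\simeq\|f\|_{H^j}$ for integers $j\le\lceil s\rceil$. Interpolation then gives

$$
\|F(L)f\|\simeq\|f\|_{H^s}. \tag{17}
$$

Put $\tilde L(t)=U(t)^{-1}L(t)U(t)$. By (9),

$$
i\,\partial_t\tilde L=2U^{-1}[D,\gamma]U,
$$

which is a continuous Hilbert–Schmidt-valued function of $t$.

Truncate $F$ to $F_R=\chi_R\circ F$. Here $\chi_R$ is smooth, $0\le\chi_R'\le1$, $\chi_R(y)=y$ for $y\le R$, and $\chi_R$ is constant for large $y$. We use the Daletskii–Krein formula [15]: in an orthonormal eigenbasis of $\tilde L(t)$, with eigenvalues $\lambda_a$, the entries of $\partial_tF_R(\tilde L)$ are those of $\partial_t\tilde L$ multiplied by $F_R[\lambda_a,\lambda_b]$.

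Since $[D,\gamma]=[L,\gamma]-[N,\gamma]$, these entries have modulus

$$
2\,\big|F_R[\lambda_a,\lambda_b]\big|\cdot\big|(\lambda_a-\lambda_b)\gamma_{ab}-[N,\gamma]_{ab}\big|,
$$

where the matrix entries now refer to the corresponding eigenbasis of $L(t)$. From $|F'|\le sF$ we get

$$
\big|F_R[\lambda,\lambda']\big|\,\big(1+|\lambda-\lambda'|\big)\le(1+s)\big(F(\lambda)+F(\lambda')\big).
$$

The operator $\gamma$ is self-adjoint and $[N,\gamma]$ is skew-adjoint. Hence

$$
\|\partial_tF_R(\tilde L)\|_{HS}\le C\big(\|F(L)\gamma\|_{HS}+\|F(L)[N,\gamma]\|_{HS}\big)\le C,
$$

where the last step uses (12), (16) and (17). Integrating in time and letting $R\to\infty$, we obtain

$$
\|U(t)f\|_{H^s}\le C\big(\|f\|_{H^s}+|t|\,\|f\|\big).
$$

Applied to the columns of $\Phi(0)$, this is the first bound in (15). The case $s=1$ proves global existence.

*Saturation.*—Let $e_j(t)=U(t)e_j(0)$, $1\le j\le r\le n$, be orthonormal eigenfunctions spanning the range of $\gamma(t)$. Their eigenvalues have modulus at least $\mu$, so

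$$
\|e_j(t)\|_{H^s}\le C/\mu .
$$

It remains to control solutions of the linear equation that lie in $\ker\gamma$.

Set $\Lambda=\mu^{-1/s}\ge1$ and $|f|_\sigma=\|(\Lambda^2+D^2)^{\sigma/2}f\|$. By interpolation,

$$
|e_j(t)|_\sigma\le C\Lambda^\sigma,\qquad 0\le\sigma\le s. \tag{18}
$$

Let $\Pi(t)$ be the orthogonal projection onto the range of $\gamma(t)$, and put $\Pi^\perp=1-\Pi$ and $B=\Pi^\perp L$. The projection $\Pi$ commutes with $\mathcal E$. If $\mathcal Ef=0$ and $\gamma f=0$, then (9) gives

$$
\mathcal E(Bf)=2\Pi^\perp(D\gamma f-\gamma Df)=0 .
$$

Thus $Bf$ is again a solution lying in $\ker\gamma$.

Let $0\le j<s$ be an integer and put $\sigma=\min(s,1)$. We have $Df-Bf=\Pi Df-\Pi^\perp Nf$. By (16) and (18),

$$
|\Pi^\perp Nf|_j\le C|f|_j,\qquad |\Pi Df|_j\le C\Lambda^j\sum_i|\langle Df,e_i\rangle|\le C\Lambda^{j+\sigma}|f|_{1-\sigma}.
$$

By interpolation, both expressions are at most $\eta|f|_{j+1}+C_\eta\Lambda^{j+1}\|f\|$ for any $\eta>0$. Therefore

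$$
|f|_{j+1}\simeq|Bf|_j+\Lambda^{j+1}\|f\|,
$$

uniformly in time. Starting from the unitarity of $U(t)$, induction on $j$ gives

$$
|U(t)f|_j\le C|f|_j\qquad\text{for }f\in\ker\gamma(0),\quad 0\le j\le\lceil s\rceil. \tag{19}
$$

To interpolate (19), let $P$ be the Fourier truncation to $|k|\le C_0\Lambda$. For large $C_0$, (18) shows that the matrix $\langle Pe_i(0),e_j(0)\rangle$ is within $1/2$ of the identity. Hence there are functions $\psi_i\in\operatorname{span}\{Pe_j(0)\}$, biorthogonal to the $e_j(0)$, with $|\psi_i|_j\le C\Lambda^j$ for $j\le\lceil s\rceil$. The operator

$$
\Pi'f=f-\sum_i\langle f,e_i(0)\rangle\psi_i
$$

projects onto $\ker\gamma(0)$ and is uniformly bounded in the norms $|\cdot|_0$ and $|\cdot|_{\lceil s\rceil}$. By (19) and interpolation, $U(t)\Pi'$ is uniformly bounded in the norm $|\cdot|_s$.

For a column $f$ of $\Phi(0)$, write

$$
U(t)f=\sum_j\langle f,e_j(0)\rangle\,e_j(t)+U(t)\,\Pi'\,\Pi^\perp(0)f .
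$$

By (18), $|\Pi^\perp(0)f|_s\le C\Lambda^s$. Both terms thus have $H^s$ norm at most $C\Lambda^s=C/\mu$. This proves (15). ∎

## V. Growing solutions

Both terms in (15) are needed, for the local and for the nonlocal model.

**Theorem 3.** *Let $M$ be indefinite, $\epsilon_x=\pm1$ and $\delta>0$.*

*(i) For each $s>0$ there are $c>0$ and a sequence of even smooth solutions on $\mathbb T$, with $\mu\to0$, such that*

$$
\|Q(0)\|_{H^s}\le\delta,\qquad \|Q(t)\|_{H^s}\ge c\,t\quad\text{for }2\le t\le c/\mu .
$$

*(ii) For each $s<0$ there is an even smooth solution with $\|Q(0)\|_{H^s}\le\delta$ and $\|Q(t)\|_{H^s}\ge1/\delta$ at some time $t\in(0,\delta)$.*

*Null reduction.*—Choose $a,b\in\mathbb C^n$ with $a^\dagger Ma=b^\dagger Mb=0$ and $a^\dagger Mb=1$. Let the first column of $Q$ be $\alpha u\,a+\beta v\,b$ and let the other columns vanish. Here $\alpha,\beta>0$, and $u,v$ are even scalar functions. With $\varepsilon=\alpha\beta$, Eq. (1) becomes, for either sign of $\epsilon_x$,

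$$
iu_t=-u_{xx}+4\varepsilon\operatorname{Re}(\bar uv)\,u,\qquad iv_t=-v_{xx}+4\varepsilon\operatorname{Re}(\bar uv)\,v .
$$

Take $u(0)=1$ and $v(0)=\cos lx$, with $l$ a positive integer. The solution is global by Theorem 2. The nonzero eigenvalues of $\gamma$ are $\pm\varepsilon/\sqrt2$.

*Resonant transfer.*—We use the algebra norm $\sum_k|\hat f(k)|$, in which the free flow is an isometry and both data have norm $1$. While $u$ and $v$ have norm at most $2$, the nonlinear terms have norm at most $32\varepsilon$. For $0\le\varepsilon t\le1/32$, the solution therefore differs from the free solution $(1,\,e^{-il^2t}\cos lx)$ by at most $32\varepsilon t$.

Substituting the free solution into Duhamel's formula gives

$$
\hat u(l,t)=-i\varepsilon e^{-il^2t}\int_0^t\big(1+e^{2il^2t'}\big)\,dt'+O(\varepsilon^2t^2),
$$

$$
\hat v(0,t)=-i\varepsilon\int_0^t\big(1+e^{-2il^2t'}\big)\,dt'+O(\varepsilon^2t^2),
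$$

with absolute implied constants. The oscillatory integrals are at most $l^{-2}$ in modulus. Hence there is an absolute constant $\tau>0$ such that

$$
|\hat u(l,t)|,\ |\hat v(0,t)|\ \ge\ \varepsilon t/4\qquad\text{for }2l^{-2}\le t\le\tau/\varepsilon. \tag{20}
$$

Since $a$ and $b$ are linearly independent, $\|Q\|_{H^s}\simeq\alpha\|u\|_{H^s}+\beta\|v\|_{H^s}$. Fix $\alpha$ to be a sufficiently small multiple of $\delta$.

For (i), take $\beta=\alpha l^{-s}$. Then $\|Q(0)\|_{H^s}\le\delta$, and $\mu=\alpha^2l^{-s}/\sqrt2$ for large $l$. By (20),

$$
\|Q(t)\|_{H^s}\gtrsim\alpha\,l^s\,\varepsilon t=\alpha^3t\qquad\text{for }2\le t\le\tau/\varepsilon .
$$

Letting $l\to\infty$ proves (i).

For (ii), take $\beta=\alpha l^\sigma$ with $\sigma=\min(|s|,1)$. Again $\|Q(0)\|_{H^s}\le\delta$. The time $t=\tau/\varepsilon$ tends to zero as $l\to\infty$, and it exceeds $2l^{-2}$ for large $l$. At this time (20) gives $\|Q(t)\|_{H^s}\gtrsim\beta\tau\to\infty$. ∎

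For indefinite $M$ and $s>0$, Theorems 2 and 3 determine the worst-case growth exactly:

$$
\sup\big\{\|Q(t)\|_{H^s}:\ Q\text{ unbroken},\ \|Q(0)\|_{H^s}\le\varrho\big\}\ \simeq\ |t|\qquad(|t|\to\infty).
$$

Negative times follow from the symmetry $Q(x,t)\mapsto\overline{Q(x,-t)}$, which replaces $M$ by $\overline M$. Moreover, $L^2$ is the only Sobolev norm of $Q$ that is bounded uniformly in time in terms of its initial value. Part (ii) contrasts with the scalar equation, for which such bounds hold for $-1/2<s<0$ [8].

## VI. Sobolev bounds on the line

On $\mathbb R$ the primitive in (5) always exists, and the term $2[D,\gamma]$ in (9) has no counterpart. This gives a bound for every solution, unbroken or not. Define

$$
\Theta(t)=\exp\Big|\int_0^t\|V-V^\dagger\|_{L^\infty}\,dt'\Big| .
$$

**Theorem 4.** *For every solution on $\mathbb R$, with $\epsilon_x=\pm1$, and every $s>0$,*

$$
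\|Q(t)\|_{\dot H^s}\le C_s\Big(\Theta(t)\,\|Q(0)\|_{\dot H^s}+\|M\|^s\big(\Theta(t)\,\|Q(0)\|\big)^{2s+1}\Big). \tag{21}
$$

*The constant depends only on $s$. In particular, unbroken solutions have $\Theta\equiv1$, are global, and are bounded in $H^s$ uniformly on bounded sets of data.*

*Intertwining.*—By (3), $h=\int_{-\infty}^x\Psi f$ satisfies (5). Thus (6) shows that

$$
L=D+K,\qquad Kf=i\Phi\int_{-\infty}^x\Psi f,
$$

obeys $L(t)U(t)=U(t)L(0)$. The $L^2$ energy identity for $if_t=Hf$ gives $\|U(t)\|_{L^2\to L^2}\le\Theta(t)$.

Multiplying $Q$ by a constant, we may assume $\|M\|\le1$. The bound $\|h\|_{L^\infty}\le\|\Psi\|\,\|f\|$ and the Leibniz rule give

$$
\|Kf\|_{H^j}\le C_j\,\|Q\|_{H^j}^2\,\|f\|_{H^j},\qquad j=0,1,2,\dots \tag{22}
$$

*Small data.*—Fix $t$, write $\Theta=\Theta(t)$, and let $k=\lfloor s\rfloor$. Suppose that $\Theta\|Q(0)\|_{H^k}\le c_k$, with $c_k$ small. We claim that

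$$
\|U(t)\|_{H^j\to H^j}\le3^j\,\Theta\qquad(0\le j\le k+1).
$$

Assume the claim for some $j\le k$. Then $\|Q(t)\|_{H^j}\le3^kc_k$. By (22), $K$ has norm at most $1/2$ on $H^j$ at both times $0$ and $t$. At both times, therefore,

$$
\tfrac12\|f\|_{H^{j+1}}\le\|(L+i)f\|_{H^j}\le\tfrac32\|f\|_{H^{j+1}} .
$$

The intertwining relation now gives the claim for $j+1$. Interpolating between $H^k$ and $H^{k+1}$, we obtain $\|Q(t)\|_{H^s}\le3^{k+1}\Theta\|Q(0)\|_{H^s}$.

*Scaling.*—The map $Q\mapsto\kappa^{-1}Q(x/\kappa,t/\kappa^2)$ preserves (1) and preserves $\Theta$ at corresponding times. Put $X=\Theta\|Q(0)\|_{\dot H^s}$ and $Y=\Theta\|Q(0)\|$. Since $\Theta\|Q(0)\|_{\dot H^k}\le X^{k/s}Y^{1-k/s}$, the rescaled solution satisfies the smallness condition for

$$
\kappa=C\Big(Y^2+\big(X^{k/s}Y^{1-k/s}\big)^{2/(2k+1)}\Big).
$$

Undoing the scaling and using Young's inequality, we find

$$
\|Q(t)\|_{\dot H^s}\lesssim X+\kappa^sY\lesssim X+Y^{2s+1}+X^{\frac{2k}{2k+1}}\,Y^{\frac{2s+1}{2k+1}}\lesssim X+Y^{2s+1}.
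$$

Restoring $\|M\|$ gives (21). ∎

The factor $\Theta$ cannot be dropped for general nonlocal solutions. The focusing scalar nonlocal equation has arbitrarily small $H^1$ data that blow up in finite time [16]. It is contained in (1) whenever $\epsilon_x=-1$ and $M$ has a negative eigenvalue.

## VII. Conclusions

We have constructed conservation laws of the periodic $\mathcal G^{(nm)}_{\epsilon_x}$ model at every regularity $s>0$, for all $n$, $m$ and $M$. Unlike the standard ones, they are coercive for the self-induced kernel whenever this kernel is self-adjoint. For such solutions they give at most linear growth of Sobolev norms, with saturation at a level $O(1/\mu)$. Both estimates are optimal when $M$ is indefinite. On the line the same solutions are uniformly bounded, so the mixed Manakov system behaves differently in the two geometries.

For nonlocal solutions that violate (4), the energies are still conserved, but they are indefinite. For these solutions we have obtained only the conditional bound (21). We have also not determined whether linear growth occurs among unbroken nonlocal solutions with definite $M$.
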